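# Characterizing the Deadlock-Free Processes of Linear Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Session type systems based on linear logic prevent deadlocks by admitting only tree-shaped networks, whereas systems based on usages also admit cycles. Dardha and Pérez compared the two resulting classes, $\mathcal L$ and $\mathcal K$, as sets of terms, and gave translations of $\mathcal K$ into $\mathcal L$ that preserve types but need not preserve behavior.

We determine exactly which behaviors $\mathcal L$ can express. A finite session-typed process, with arbitrary choice and delegation, is weakly bisimilar to a process in $\mathcal L$ if and only if it is *arboreal*. This means that in every reachable state it has progress, its causal dependencies are subtrees of one forest, and the two sessions left by an output are independent. The proof gives a fully abstract translation of all arboreal processes into $\mathcal L$. It also follows that no type-preserving translation of the whole of $\mathcal K$ into $\mathcal L$ is fully abstract, and that expressibility in $\mathcal L$ is coNP-complete.

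## 1 Introduction

Session types ensure that the two ends of a channel follow the same protocol [V12]. They do not stop processes from waiting for each other on different channels. Two families of type systems rule out such deadlocks.

- The class $\mathcal L$ comes from the correspondence between linear logic and session types [CP10, W12]. Composition is the cut rule, so two components share at most one channel and networks are forests.
- The class $\mathcal K$ comes from Kobayashi's usage types [K06], applied to sessions through an encoding [DGS12, CDM14]. Networks may contain cycles, provided that communications can be ordered by levels.

Dardha and Pérez [DP22] identified $\mathcal L$ with a proper subclass $\mu\mathcal K$ of $\mathcal K$ and translated $\mathcal K$ into $\mathcal L$. Jaramillo and Pérez [JP25] extended the comparison to hypersequents and to asynchronous communication.

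An inclusion between sets of terms does not say whether a rejected process can be *rewritten* into an equivalent accepted one. The translations of [DP22] do not settle this either. They replace some components by canonical inhabitants of their types, and their operational correspondence holds up to a relation that compares only types. Full abstraction is left open in [DP22, §6]. We therefore ask: *which session processes behave like a process in $\mathcal L$?*

### Contributions

We answer this question for the whole finite session calculus studied in [DP22].

- We **characterize** $\mathcal L$. A session-typed process is weakly bisimilar to a process in $\mathcal L$ if and only if it is arboreal (Theorem 4.1). Arboreality is a property of traces and does not mention the shape of the process.
- We **separate** $\mathcal K$ from $\mathcal L$ behaviorally. Every finite causal order is realized in $\mathcal K$, but only the crown-free ones are realized in $\mathcal L$. Hence no type-preserving translation of $\mathcal K$ into $\mathcal L$ is fully abstract (Theorems 6.1 and 6.2).
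- We **unify** the classes as far as possible. Our translation preserves types and behavior, and no such translation has a larger domain (Corollary 5.1). When observers must themselves obey linear logic, we determine the typing contexts at which every process with progress has an equivalent in $\mathcal L$ (Theorem 6.3).

To illustrate, write $x.P$ and $\overline x.P$ for the input and output of a terminated channel, and consider the ring

$$R_k=(\nu s_ir_i)_{i\in\mathbb Z_k}\ \prod_{i\in\mathbb Z_k}x_i.(\overline{s_i}\mid r_{i-1}.x_i).$$

The second input on $x_i$ becomes available after the first inputs on $x_i$ and $x_{i-1}$. Both $R_2$ and $R_3$ are cyclic networks in $\mathcal K$. Delegation removes the cycle from $R_2$, which is bisimilar to

$$(\nu zz')\big(x_0.\overline z\langle x_0\rangle\mid x_1.z'(u).(u\mid x_1)\big)\in\mathcal L.$$

In contrast, no process in $\mathcal L$ is bisimilar to $R_3$, whatever internal channels it uses.

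### Paper Organization

§2 presents the calculus and §3 its causal structure. §4 states the main theorem and proves necessity, and §5 proves sufficiency. §6 derives the consequences. §§7–9 discuss scope and related work, and conclude. Two proofs are deferred to the appendix.

## 2 Session π-calculus

### 2.1 Process Model

We use one syntax for all classes:

$$P,Q::=\mathbf 0\ \big|\ P\mid Q\ \big|\ (\nu xy)P\ \big|\ [x\leftrightarrow y]\ \big|\ x(y).P\ \big|\ \overline x(y).P\ \big|\ x\triangleleft l.P\ \big|\ x\triangleright\{l_i:P_i\}_{i\in I}$$

Index sets are finite and nonempty. The restriction $(\nu xy)$ binds the two ends of a channel, which we call *co-names*. The output $\overline x(y).P$ creates a channel, sends one end, and keeps the other end $y$. Free output is encoded as in [DP22]:

$$\overline x\langle v\rangle.P=\overline x(y).([y\leftrightarrow v]\mid P).$$

Structural congruence $\equiv$ is as usual, with restrictions and forwarders symmetric. Reduction is generated by the following rules, closed under parallel composition, restriction and $\equiv$:

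$$\begin{aligned}
(\nu xx')(\overline x(y).P\mid x'(y').Q\mid R)&\to(\nu xx')(\nu yy')(P\mid Q\mid R)\\
(\nu xx')(x\triangleleft l_j.P\mid x'\triangleright\{l_i:Q_i\}_{i\in I}\mid R)&\to(\nu xx')(P\mid Q_j\mid R)\\
(\nu xx')([x\leftrightarrow y]\mid R)&\to R\{y/x'\}\qquad(y\ne x')
\end{aligned}$$

### 2.2 Type Systems

Types are

$$T,S::=\mathsf{end}\mid{?T.S}\mid{!T.S}\mid\&\{l_i:S_i\}_{i\in I}\mid\oplus\{l_i:S_i\}_{i\in I},$$

with the usual duality $\overline T$. Terminated names play no role, so we omit assignments $x:\mathsf{end}$ from contexts and read a forwarder of type $\mathsf{end}$ as $\mathbf 0$. A context then lists exactly the free names of a process. The following rules are common to both systems:

$$\frac{}{\emptyset\vdash\mathbf 0}\qquad\frac{}{x{:}T,y{:}\overline T\vdash[x\leftrightarrow y]}\qquad\frac{\Gamma\vdash P\quad\Delta\vdash Q}{\Gamma,\Delta\vdash P\mid Q}\qquad\frac{\Gamma,x{:}S,y{:}T\vdash P}{\Gamma,x{:}{?T.S}\vdash x(y).P}$$

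$$\frac{\Gamma,x{:}S_j\vdash P\quad j\in I}{\Gamma,x{:}{\oplus}\{l_i:S_i\}_{i\in I}\vdash x\triangleleft l_j.P}\qquad\frac{\Gamma,x{:}S_i\vdash P_i\quad(i\in I)}{\Gamma,x{:}\&\{l_i:S_i\}_{i\in I}\vdash x\triangleright\{l_i:P_i\}_{i\in I}}$$

*Session typing* adds

$$\frac{\Gamma,x{:}T,y{:}\overline T\vdash P}{\Gamma\vdash(\nu xy)P}\qquad\frac{\Gamma,x{:}S,y{:}\overline T\vdash P}{\Gamma,x{:}{!T.S}\vdash\overline x(y).P}$$

*Linear logic typing* adds instead the special cases

$$\frac{\Gamma,x{:}T\vdash P\quad\Delta,y{:}\overline T\vdash Q}{\Gamma,\Delta\vdash(\nu xy)(P\mid Q)}\ (\text{Cut})\qquad\frac{\Gamma,y{:}\overline T\vdash P\quad\Delta,x{:}S\vdash Q}{\Gamma,\Delta,x{:}{!T.S}\vdash\overline x(y).(P\mid Q)}\ (\otimes)$$

From now on all processes are session-typed. Reduction preserves session typing in the standard way [V12].

**Definition 2.1 (The Class $\mathcal L$).** $\mathcal L$ consists of the processes that have a linear logic typing, up to $\equiv$.

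This is the system of [DP22, §3.1], written with session types and double restrictions. It is the target of the translations in that paper. Every context $\Gamma$ is inhabited by a restriction-free *characteristic process* $\chi(\Gamma)\in\mathcal L$, which runs each session in a separate component [DP22, §5.1].

The class $\mathcal K$ consists of the processes, written with free outputs, whose continuation-passing encoding is typable in Kobayashi's system [K06]. As in [CDM14], the levels are inferred rather than fixed in advance. We need $\mathcal K$ only for examples that exchange terminated channels and use each restricted channel once. Such a process is typable if its prefixes can be given *obligation* and *capability* levels so that:

- the obligation of a prefix exceeds the capability of each prefix that guards it;
- on a restricted channel, the obligation of each prefix is at most the capability of its partner.

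For $R_k$, give the first inputs both levels $0$, the internal prefixes both levels $1$, and the second inputs both levels $2$.

The *residuals* of $\Gamma$ are the types in the least set that contains those of $\Gamma$ and is closed under the following steps: from $?T.S$ to $T$ and $S$; from $!T.S$ to $\overline T$ and $S$; and from a choice to its branches. A *fork* is a residual $!T.S$ with $T\neq\mathsf{end}$ and $S\ne\mathsf{end}$.

### 2.3 Behavioral Equivalence

Up to $\equiv$, a process is a parallel composition of *threads* under restrictions, where a thread is a prefixed process or a forwarder. By linearity, each free or top-level restricted name occurs in exactly one thread. We disregard the inert loops $(\nu xx')[x\leftrightarrow x']$.

A thread is *ready* if it is prefixed at a free name or is a forwarder between two free names. A ready thread can perform an *action*.

- A prefix at $x$ performs $x?$, $x!$, $x\triangleleft l$, or any one of its actions $x\triangleright l$. These *prefix actions* *touch* $x$. In the continuation we rename $x$ to $x^0$ and call the exchanged name $x^1$. These are the *children* of $x$.
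- A forwarder performs the *fusion* $x\frown y$, which touches $x$ and $y$, and disappears. Fusions are modeled on the link actions of [KMP19].

A thread *fires* when it performs an action or is consumed by a reduction. With our naming convention, a name is touched at most once in a run. The context after an action is determined by the previous context and the action.

**Definition 2.2 (Equivalence).** A *trace* is the sequence of actions in a run of actions and reductions. We write $P\approx Q$ if $P$ and $Q$ have the same context and the same traces.

**Lemma 2.1 (Confluence).** All runs are finite. Two different steps from a process commute or have congruent results, unless they are actions $x\triangleright l$ and $x\triangleright l'$.

*Proof.* Each step consumes a prefix or a forwarder. Steps that consume different threads commute, since a forwarder reduction acts on the other threads as a renaming. By linearity, the only other overlaps are two reductions of one forwarder, or reductions of two adjacent forwarders. These give α-equivalent results. ∎

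Thus reductions preserve traces, and a trace determines the resulting normal form. It follows that $\approx$ is weak bisimilarity.

It is also testing equivalence. A *test* for $\Gamma$ is a process $R$ with one name $x':\overline T$ for each $x:T$ in $\Gamma$, and one further name $\omega:\oplus\{\mathsf{ok}:\mathsf{end},\mathsf{ko}:\mathsf{end}\}$. Its *outcome* on $P$ is the label, if any, that $(\nu\tilde x\tilde x')(P\mid R)$ selects on $\omega$.

**Proposition 2.1 (Testing).** Let $\Gamma\vdash P$ and $\Gamma\vdash Q$.

1. If every trace of $Q$ is a trace of $P$, then a test with outcome $l$ on $Q$ has outcome $l$ on $P$.
2. $P\approx Q$ if and only if every test has the same outcome, or lack of one, on both.

The proof is in Appendix A.1.

## 3 The Causal Structure of Typed Processes

Consider a process in normal form. A thread $t$ that is not ready is prefixed at a restricted name $x$. We say that $t$ *waits for* the thread $t'$ containing the co-name $x'$. Since no reduction is possible, $t'$ is neither a forwarder nor prefixed at $x'$. So $x'$ stays guarded until $t'$ fires, and $t$ cannot fire earlier.

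Follow the waiting relation from $t$. If we enter a cycle, $t$ never fires. Otherwise we end at a ready thread, the *root* of $t$; a ready thread is its own root. We have shown:

**Lemma 3.1 (Roots).** A thread can fire, and a free name in it can be touched, only if its root exists and fires.

A *configuration* of $P$ is the set of actions of a trace. We use the following terminology.

- $P/X$ is the normal form reached after the configuration $X$. Its context is $\Gamma_X$ and its set of free names is $\mathrm{fn}(X)$.
- An action $\alpha$ is *enabled* at $X$ if $P/X$ can perform it. The names it touches are then also called enabled, and we write $X+\alpha$ for $X\cup\{\alpha\}$.
- Configurations are *compatible* if some configuration contains them all.
- A configuration $Y$ is *prime*, with *top* $\alpha\in Y$, if no configuration strictly inside $Y$ contains $\alpha$.
- $Y$ is *above* $X$ if $Y$ is prime and $X\subsetneq Y$.

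**Lemma 3.2 (Configurations).**

1. $P/X$ depends only on the set $X$. The configurations of $P/X$ are the sets $Z\setminus X$, for configurations $Z\supseteq X$.
2. Different actions enabled at $X$ touch disjoint names, unless they are $x\triangleright l$ and $x\triangleright l'$. Let $\alpha$ be enabled at $X$ and let $Z\supseteq X$. Either $Z$ touches no name of $\alpha$, and $\alpha$ is enabled at $Z$, or it does so by an action enabled at $X$.
3. Suppose $x\in\mathrm{fn}(X)$ is touched by some configuration containing $X$. Then there is a name $\iota_X(x)$, enabled at $X$, such that every $Z\supseteq X$ that touches $x$ also touches $\iota_X(x)$.
4. The intersection of two compatible configurations is a configuration. Hence every $\alpha\in Z$ is the top of a unique prime contained in $Z$.
5. Deleting a fusion from a trace leaves a trace. If a fusion $\varphi$ is enabled at $X$, then a prime above $X$ that touches one of its names equals $X+\varphi$.

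*Proof.* (2) A ready thread stays ready, with the same actions, until it fires.

(1) Let $X\subseteq Z$, and let $\alpha$ be the first action of a trace of $X$. Its thread is ready in the normal form of $P$ and performs $\alpha$ in any run of $Z$. By Lemma 2.1, $\alpha$ can be moved to the front of that run. By induction, the run can be rearranged to begin with the given trace of $X$. Taking $Z=X$ gives the first claim.

(3) Take a name on which the root of the thread containing $x$ acts, and apply Lemma 3.1.

(4) Let $X$ and $Y$ be compatible, and let $W$ be a maximal configuration inside $X\cap Y$. Suppose $\alpha\in(X\cap Y)\setminus W$. A name touched by $\alpha$ is, or descends from, a unique $x\in\mathrm{fn}(W)$, and both $X$ and $Y$ touch $x$. So both touch $\iota_W(x)$, and by compatibility they do so with the same action. By (2) this action is enabled at $W$, contradicting maximality.

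(5) A ready forwarder shares no channel with another thread, which gives the first claim. So a prime containing $\varphi$ has top $\varphi$. If it also contains $X$, it contains $X+\varphi$ and therefore equals it. ∎

## 4 Characterizing $\mathcal L$

### 4.1 Arboreal Processes

**Definition 4.1 (Dependencies).** A *dependency* of $P$ is the set of free names of $P$ touched by a prime configuration of $P$.

Two names are *joined* if they are connected by a chain of dependencies in which consecutive members intersect.

A *host forest* for a family of subsets of $V$ is a forest on $V$ in which every member of the family induces a connected subgraph.

A dependency thus records the sessions that the environment must engage in to obtain one particular future action. The family of dependencies ranges over all future choices at once.

**Definition 4.2 (Arboreal Processes).** $P$ is *arboreal* if every configuration $X$ satisfies the following conditions.

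- **(A1)** If $\mathrm{fn}(X)\ne\emptyset$, then some action is enabled at $X$.
- **(A2)** The dependencies of $P/X$ have a host forest on $\mathrm{fn}(X)$.
- **(A3)** If $X=X'+x!$ and $x^0,x^1\in\mathrm{fn}(X)$, then $x^0$ and $x^1$ are not joined in $P/X$.

We say that $P$ has *progress* if (A1) holds for every $X$.

**Example 4.1.** The dependencies of $R_3$ include $\{x_0,x_1\}$, $\{x_1,x_2\}$ and $\{x_2,x_0\}$. A host forest would contain a triangle, so (A2) fails.

The process $\overline x(y).y.x$ satisfies (A1) and (A2). It violates (A3), because $\{x^0,x^1\}$ is a dependency after the output.

We can now state the main result.

**Theorem 4.1 (Characterization).** Let $\Gamma\vdash P$. There is $Q\in\mathcal L$ with $P\approx Q$ if and only if $P$ is arboreal.

Arboreality depends only on the context and the traces. Necessity therefore follows from Proposition 4.1 below. Sufficiency is Theorems 5.1 and 5.2.

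### 4.2 Processes in $\mathcal L$ are Arboreal

The *thread graph* of a process is the multigraph with one vertex for each thread and one edge for each top-level restricted channel. The first two claims below are standard.

**Lemma 4.1 (Forests).** A process is in $\mathcal L$ if and only if its threads are in $\mathcal L$ and its thread graph is a forest. The class $\mathcal L$ is closed under reductions and actions. After an action $x!$ of a process in $\mathcal L$, the names $x^0$ and $x^1$ lie in different connected components.

*Proof.* The first claim follows by induction on typing in one direction. In the other, remove an edge with (Cut) and use induction on the number of edges.

A step replaces one thread, or two adjacent threads, by a process in $\mathcal L$ with the same connections to the remaining threads. Replacing a subtree of a forest by a forest creates no cycle, and distinct components of the replacement stay disconnected. The last claim now follows from rule $(\otimes)$. ∎

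**Proposition 4.1.** Every process in $\mathcal L$ is arboreal.

*Proof.* Let $Q\in\mathcal L$. By Lemma 4.1, the thread graph of $Q/X$ is a forest.

*(A1).* Two adjacent threads cannot wait for each other, since they share only one channel and would form a redex. So the waiting relation has no cycle, and every thread has a root.

*(A2).* The threads with a given root form a subtree. Contract these subtrees to obtain a forest $F_0$ on the ready threads. Identify each ready thread with a name on which it acts. Attach every other free name as a leaf to the root of the thread containing it. We show that the result is a host forest.

Take a run of a prime configuration $Y$ of $Q/X$, with top $\alpha$. Let $I$ be the set of ready threads of $Q/X$ that fire in this run. By Lemma 3.1, the dependency of $Y$ consists of $I$ and some leaves attached to $I$. It suffices to show that $I$ is connected in $F_0$.

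Let $I'$ be the connected component of $I$ containing the root of the thread from which $\alpha$ originates. Divide the threads into three groups, according to whether their root is in $I'$, in $I\setminus I'$, or outside $I$. Threads of the third group never fire. The first two groups share no channel, and no step creates one between them, since names are passed on only by threads that fire.

We may therefore delete the steps of the second group. What remains is a run containing $\alpha$. Since $Y$ is prime, no action was deleted, so $I=I'$.

*(A3).* By Lemma 4.1, $Q/X\equiv Q_0\mid Q_1$ with $x^i$ free in $Q_i$. A prime configuration of this process is a configuration of $Q_0$ or of $Q_1$. So no dependency contains names of both. ∎

## 5 Translating Arboreal Processes into $\mathcal L$

Fix an arboreal process $\Gamma\vdash P$. All configurations in this section are configurations of $P$, unless stated otherwise.

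One might try to lay out the translation along a host forest and update the forest after each action. The difficulty is that neighboring threads act concurrently, and neither may wait to learn what the other has done. We let each part of the network, called a *node*, arrange only its own connections. Every edge that it creates later gives rise to a new node, which combines the knowledge from the two ends. This passage from the edges of one forest to the vertices of the next is inspired by tree sequences [L85] and vines [BC02].

### 5.1 Nodes

**Lemma 5.1 (Retraction).** Let $\mathcal D$ be a family of subsets of $V$ with a host forest, and let $N\subseteq V$. Suppose $\rho:V\to N$ satisfies $\rho(v)\in D$ whenever $v\in D\in\mathcal D$. Then $\{D\cap N:D\in\mathcal D\}$ has a host forest on $N$, each edge of which lies inside a member of $\mathcal D$.

*Proof.* Remove the vertices $v\notin N$ one at a time. If $v$ lies in no member, delete it. Otherwise let $w$ be the neighbor of $v$ on the path to $\rho(v)$. Every member containing $v$ contains $w$, so contracting the edge $vw$ into $w$ keeps all members connected. Finally, delete the edges that lie inside no member. ∎

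The internal channels of the translation are called *wires*. Each end of a wire has a description.

**Definition 5.1 (Ends).** An *end* is a tuple $\lambda=(G,a,A,b,B)$ such that:

- $G$ is a configuration, and $A$ and $B$ are disjoint subsets of $\mathrm{fn}(G)$;
- $a\in A$ and $b\in B$ are enabled at $G$ by prefix actions;
- every prime above $G$ that touches both $A$ and $B$ touches both $a$ and $b$.

We call $A$ the *near side*, $B$ the *far side*, and $b$ the *far name*. The *reverse* end is $\overline\lambda=(G,b,B,a,A)$.

**Definition 5.2 (Nodes).** A *node* $n=(X,K,E)$ consists of a configuration $X$, a set $K\subseteq\mathrm{fn}(X)$ of *held* names, and a set $E$ of ends, subject to the following conditions.

- **(N1)** Every configuration that is compatible with $X$ and touches $K$ contains $X$.
- **(N2)** For each $\lambda=(G,a,A,b,B)\in E$, we have $X=G+\alpha$ for an action $\alpha$ at $a$. Moreover, $K$ and the far sides of all other ends in $E$ are contained in $A\cup\{a^0,a^1\}$.
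- **(N3)** Every name in $\mathrm{fn}(X)$ that is touched by a prime above $X$ is held or lies in a far side.

There are finitely many nodes, and $n_0=(\emptyset,\mathrm{fn}(P),\emptyset)$ is one of them.

Fix a node $n=(X,K,E)$. By (N2), the set $K$ and the far sides are pairwise disjoint subsets of $\mathrm{fn}(X)$. Each far name is still enabled at $X$ by a prefix action. We record two further facts.

- **(F1)** If $Z$ is compatible with $X$ and touches $x\in K$, then $Z$ contains a prime above $X$ whose top touches $x$. This follows from Lemma 3.2(4) and (N1).
- **(F2)** A prime above $X$ that touches a far side touches its far name. This follows from Definition 5.1, since the prime touches $a$.

By (A1), a maximal configuration containing $X$ leaves no free names. So by (F1), every held name is touched by some prime above $X$.

**Fused names.** Suppose that a fusion $\varphi=x\frown y$ is enabled at $X$, with $x\in K$. By (F1), $X+\varphi$ is above $X$. If $y$ were in a far side, then by (F2) the fusion would touch a far name, contrary to Lemma 3.2(2). So $y\in K$ by (N3). We call such names $x,y$ *fused*.

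Let $K^\circ$ be the set of held names that are not fused, and let $V$ be the union of $K^\circ$ and the far sides. For each prime $Y$ above $X$ that touches no fused name, take the set of names in $\mathrm{fn}(X)$ touched by $Y$. Let $\mathcal D$ be the family of these sets.

Each member of $\mathcal D$ is a dependency of $P/X$, because $Y\setminus X$ is prime for $P/X$. It is contained in $V$ by (N3). By Lemma 3.2(5), the only primes above $X$ that we have left out are the sets $X+\varphi$ just considered.

**Ports.** The *local ports* of $n$ are the enabled names in $K^\circ$, and its *remote ports* are the far names. Let $N$ be the set of all ports. Define $\rho:V\to N$ as follows.

- A local port is mapped to itself.
- A far side is mapped to its far name.
- Any other $x\in K^\circ$ is mapped to $\rho(\iota_X(x))$.

The last clause makes sense. Some member of $\mathcal D$ contains $x$, and hence $\iota_X(x)$. So $\iota_X(x)$ is an enabled name in $V$, and is covered by the first two clauses.

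By (F2) and Lemma 3.2(3), $x\in D\in\mathcal D$ implies $\rho(x)\in D$. By (A2), $\mathcal D$ has a host forest on $V$, since names outside $V$ lie in no member and can be deleted. Lemma 5.1 now gives a forest $F$ on $N$. We fix such choices once for each node.

**Bundles.** For an edge $cd$ of $F$, let $F_{cd}$ be the component of $c$ after that edge is removed. Put

$$\lambda_{cd}=\big(X,\ c,\ \rho^{-1}(F_{cd}),\ d,\ \rho^{-1}(F_{dc})\big).$$

This is an end, with reverse $\lambda_{dc}$. Indeed, a member of $\mathcal D$ that meets both sides contains ports in both $F_{cd}$ and $F_{dc}$. Its ports are connected in $F$, so it contains $c$ and $d$.

The *bundle* of a port $c$ consists of

$$K_c=K^\circ\cap\rho^{-1}(c)\qquad\text{and}\qquad E_c=\{\lambda_{cd}:d\text{ is adjacent to }c\text{ in }F\}.$$

**Lemma 5.2 (Bundles).** Let $c$ be a port, and let $\gamma$ be an action at $c$ enabled at $X$.

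1. Every configuration that is compatible with $X+\gamma$ and touches $K_c$ contains $X+\gamma$.
2. The near side of each end in $E_c$ contains $\rho^{-1}(c)$ and the far sides of the other ends in $E_c$.
3. If a prime above $X+\gamma$ touches $x\in\mathrm{fn}(X)$, then $\rho(x)=c$ or $x$ lies in the far side of an end in $E_c$.

*Proof.* (1) By (F1), the configuration contains a prime above $X$ that touches some $x\in K_c$. This prime also touches $\rho(x)=c$, and by compatibility it does so with $\gamma$.

(2) For distinct neighbors $d,d'$ of $c$, we have $c\in F_{cd}$ and $F_{d'c}\subseteq F_{cd}$.

(3) The prime gives a member of $\mathcal D$ containing $c$ and $\rho(x)$. So these two ports lie in the same tree of $F$. ∎

New nodes arise in two ways.

**Definition 5.3 (Successors).**

- Let $c$ be a local port of $n$, and let $\gamma$ be an action at $c$ enabled at $X$. Define
$$n\cdot\gamma=\big(X+\gamma,\ (K_c\cup\{c^0,c^1\})\cap\mathrm{fn}(X+\gamma),\ E_c\big).$$
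- Let $n=(G+\alpha,K,E)$ and $m=(G+\beta,K',E')$ be nodes with $\lambda=(G,a,A,b,B)\in E$ and $\overline\lambda\in E'$. Then $b$ is a remote port of $n$, and $a$ is a remote port of $m$. With primes marking the data of $m$, define
$$n\sqcup m=\big(G+\alpha+\beta,\ K_b\cup K'_a,\ E_b\cup E'_a\big).$$

**Lemma 5.3 (Closure).** Both $n\cdot\gamma$ and $n\sqcup m$ are nodes. The two unions in $n\sqcup m$ are disjoint.

*Proof.* For $n\cdot\gamma$, conditions (N1)–(N3) follow from the three parts of Lemma 5.2. Here we use that $\rho^{-1}(c)=K_c$, and that a child of $c$ can be touched only after $c$.

For $n\sqcup m$, the set $W=G+\alpha+\beta$ is a configuration by Lemma 3.2(2). By (N2), we have $K_b\subseteq A\cup\{a^0,a^1\}$ and $K'_a\subseteq B\cup\{b^0,b^1\}$. So these sets are disjoint. Neither contains $a$ or $b$, so both lie in $\mathrm{fn}(W)$. The sets $E_b$ and $E'_a$ are disjoint because their ends have different configurations.

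*(N1).* Apply Lemma 5.2(1) to $n$ with $\beta$, and to $m$ with $\alpha$.

*(N2).* By symmetry it suffices to consider an end in $E_b$. By Lemma 5.2(2), its near side contains $\rho^{-1}(b)=B\cup K_b$ and the other far sides of $E_b$. The set $K'_a$ and the far sides of $E'_a$ are contained in $V'\setminus A$. By (N2) for $m$, this set is contained in $B\cup\{b^0,b^1\}$, as required.

*(N3).* Let a prime above $W$ touch $x\in\mathrm{fn}(W)$. We claim that

$$x\in\mathrm{fn}(G+\alpha)\setminus B\qquad\text{or}\qquad x\in\mathrm{fn}(G+\beta)\setminus A.$$

A child of $a$ satisfies the first alternative, and a child of $b$ the second. Any other $x$ lies in both sets of free names, and is not in both $A$ and $B$.

By symmetry, assume the first alternative. By Lemma 5.2(3), either $x$ lies in a far side of $E_b$, or $\rho(x)=b$. In the latter case $x\in K_b$, because $x\notin B$. ∎

### 5.2 The Translation

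Each end $\lambda$ is represented by a name $z_\lambda$. The *names of a bundle* are the elements of $K_c$ and the names $z_\mu$ for $\mu\in E_c$, listed in a fixed order.

Fix a total order on names. Call $\lambda=(G,a,A,b,B)$ *sending* if $a<b$, and *receiving* otherwise. A sending end transmits the identity of its node, followed by a bundle. Its type is

$$T_\lambda=\oplus\big\{\star:\mathsf{end},\ \ n:{!U^n_1}.\cdots.{!U^n_{r_n}}.\mathsf{end}\big\},\qquad T_{\overline\lambda}=\overline{T_\lambda}.$$

Here $n=(X,K,E)$ ranges over the nodes with $\lambda\in E$. The $U^n_i$ are the types of the names in the bundle of $b$ in $n$: held names have their types in $\Gamma_X$, and $z_\mu$ has type $T_\mu$.

The recursion is well founded, because the ends in that bundle have the configuration $X$, with $|X|=|G|+1$. The label $\star$ is never selected. It only ensures that the set of labels is nonempty.

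**Definition 5.4 (Translation).** For a node $n$, let

$$\mathsf N(n)=\prod_{\{x,y\}\text{ fused}}[x\leftrightarrow y]\ \ \Big|\ \ (\nu z_{\lambda_{cd}}z_{\lambda_{dc}})_{cd\in F}\prod_{c\in N}\mathsf M(n,c),$$

where the thread $\mathsf M(n,c)$ is defined by cases.

1. If $c$ is local, the thread has the prefix at $c$ that offers exactly the actions $\gamma$ at $c$ enabled at $X$. After $\gamma$ it continues as $\mathsf N(n\cdot\gamma)$.

2. If $c$ is the far name of a sending end $\lambda\in E$, the thread is
$$z_\lambda\triangleleft n.\,\overline{z_\lambda}\langle u_1\rangle.\cdots.\overline{z_\lambda}\langle u_r\rangle.\mathbf 0,$$
where $u_1,\dots,u_r$ are the names of the bundle of $c$.

3. If $c$ is the far name of a receiving end $\lambda\in E$, the thread is
$$z_\lambda\triangleright\big\{\star:\chi(\Delta),\ \ m:z_\lambda(u^m_1).\cdots.z_\lambda(u^m_{r_m}).\mathsf N(n\sqcup m)\big\}.$$
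Here $m$ ranges over the nodes that have the end $\overline\lambda$, the $u_i^m$ are the names that $m$ sends, and $\Delta$ is the context of the bundle of $c$.

The *translation* of $P$ is $\langle\!\langle P\rangle\!\rangle=\mathsf N(n_0)$.

Each successor has a strictly larger configuration, so this defines a finite process. It is computable from $\Gamma$ and $P$.

### 5.3 Properties

**Theorem 5.1 (Type Preservation).** $\langle\!\langle P\rangle\!\rangle\in\mathcal L$, with context $\Gamma$.

*Proof.* We show by downward induction on $|X|$ that $\mathsf N(X,K,E)\in\mathcal L$. Its context gives the held names their types in $\Gamma_X$, and gives $z_\lambda$ the type $T_\lambda$ for $\lambda\in E$.

Each of these names occurs in exactly one thread. The thread graph is $F$ together with isolated forwarders. By Lemma 4.1, it suffices to type the threads.

Fused names have dual types, because $P/X$ is typed. Threads of kinds 2 and 3 are typed by the definition of $T_\lambda$, Lemma 5.3 and the induction hypothesis. Threads of kind 1 are typed by the induction hypothesis, except that an output $\gamma=c!$ must also have the shape required by $(\otimes)$.

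If $c^0$ or $c^1$ is terminated, take $\mathbf 0$ for the corresponding premise. Otherwise we must show that $c^0$ and $c^1$ lie in different components of $\mathsf N(n\cdot\gamma)$. In any node, each of the following is contained in a dependency:

- a fused pair;
- an edge of $F$;
- a pair $\{x,\rho(x)\}$ with $x\in K^\circ$.

So two held names in the same component are joined. By (A3), $c^0$ and $c^1$ are not joined in $P/(X+\gamma)$. ∎

**Theorem 5.2 (Behavior Preservation).** $\langle\!\langle P\rangle\!\rangle\approx P$.

*Proof.* Write $Q=\langle\!\langle P\rangle\!\rangle$, and write $X_n$ for the configuration of a node $n$.

*Step 1: every action of $Q$ is matched by $P$.* We show by induction on traces that every configuration $Z$ of $Q$ is a configuration of $P$, and that $Q/Z$ has the following shape:

- its threads are forwarders on fused pairs and threads $\mathsf M(n,c)$, for nodes with $X_n\subseteq Z$;
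- the held names in these threads are free;
- each restriction binds a pair $z_\lambda,z_{\overline\lambda}$.

In a process of this shape, a redex consists of a thread of kind 2 and a thread of kind 3 on one wire. By Lemma 2.1 we may run their whole exchange at once, including its forwarder reductions. This replaces the two threads by $\mathsf N(n\sqcup m)$ and preserves the shape.

An action $\gamma$ is performed by a forwarder or a thread of kind 1, so it is enabled in $P$ at some $X_n\subseteq Z$. Its names are free in $Q/Z$ and hence untouched by $Z$. By Lemma 3.2(2), $\gamma$ is enabled in $P$ at $Z$. The shape is again preserved.

*Step 2: if $\mathsf M(n,c)$ is a thread of $Q/Z$, then $Z$ does not touch $c$.* Take a counterexample with $|X_n|$ minimal. The port $c$ is not local, since a local port is free in $Q/Z$. So the thread is prefixed at $z_\lambda$, where $\lambda=(G,a,A,c,B)$ and $|G|=|X_n|-1$.

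The co-name $z_{\overline\lambda}$ occurs in some thread $\mathsf M(m,d)$. It is not the subject of that thread, because $Q/Z$ has no redex. So it belongs to the bundle of $d$. Every end in that bundle has the form $(X_m,d,\dots)$, whereas $\overline\lambda=(G,c,B,a,A)$. Hence $X_m=G$ and $d=c$, which is a smaller counterexample.

*Step 3: every action of $P$ is matched by $Q$.* Let $\alpha$ be enabled in $P$ at $Z$, and let it touch $x$. The processes $P/Z$ and $Q/Z$ have the same context, so $x$ occurs in a thread of $Q/Z$.

If this thread is a forwarder, its fusion equals $\alpha$ by Step 1 and Lemma 3.2(2).

Otherwise the thread is $\mathsf M(n,c)$, with $x\in K_c$. By (F1), $Z+\alpha$ contains a prime above $X_n$ that touches $x$. This prime also touches $\rho(x)=c$. By Step 2, $Z$ does not touch $c$, so $\alpha$ does.

By Lemma 3.2(2), $\alpha$ is then a prefix action at $c$ enabled at $X_n$. Thus $x=c$. The port $c$ is therefore local, and $\mathsf M(n,c)$ offers $\alpha$. ∎

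This completes the proof of Theorem 4.1. We also obtain:

**Corollary 5.1 (Full Abstraction).** For arboreal $P$ and $P'$, we have $P\approx P'$ if and only if $\langle\!\langle P\rangle\!\rangle\approx\langle\!\langle P'\rangle\!\rangle$. No behavior-preserving translation into $\mathcal L$ is defined on any other process.

## 6 Separating and Unifying $\mathcal K$ and $\mathcal L$

We use a classical theorem of Duchet, Flament and Slater [D78, F78, S78]; see [CNSS25] for a recent account.

**Fact 6.1.** A family of nonempty subsets of a finite set has a host forest if and only if both of the following hold:

- every pairwise intersecting subfamily has a common element;
- its intersection graph has no chordless cycle of length at least four.

### 6.1 Separation

Suppose that no residual of $\Gamma$ is a branching type. By Lemma 2.1, a process $\Gamma\vdash P$ then has a unique maximal configuration. By Lemma 3.2(2) and (4), its configurations are closed under union and intersection. They are thus the down-sets of the *causal order*, in which $\alpha\le\beta$ if $\alpha$ belongs to the prime with top $\beta$.

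A *crown* in a poset consists of distinct elements $a_i,b_i$, for $i\in\mathbb Z_k$ and $k\ge3$, whose only comparabilities are $a_i<b_i$ and $a_{i+1}<b_i$.

**Theorem 6.1 (Crowns).** Let $\Gamma$ have no fork and no branching residual, and let $\Gamma\vdash P$ have progress. Then $P$ is equivalent to a process in $\mathcal L$ if and only if its causal order contains no crown.

*Proof.* Condition (A3) is vacuous, so only (A2) matters. Let $\alpha_x$ be the unique action that touches $x$. The dependencies of $P/X$ are the sets

$$D_\beta=\{x\in\mathrm{fn}(X):\alpha_x\le\beta\},\qquad\beta\notin X.$$

Suppose there is a crown. Let $X$ consist of the actions that are at or below some $b_i$, but not at or above any $a_j$. This is a down-set. Each $a_j$ is enabled at $X$, say at the name $x_j$.

Every name $x$ in some $D_{b_i}$ satisfies $\alpha_x\ge a_j$ for some $j$. Put $\rho(x)=x_j$ for such a $j$, and define $\rho$ arbitrarily elsewhere. If (A2) held, Lemma 5.1 applied to the sets $D_{b_i}$ would give a forest containing all the edges $x_ix_{i+1}$. This is impossible.

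Conversely, suppose (A2) fails, and apply Fact 6.1. A chordless cycle gives dependencies $D_{\beta_i}$ and names $x_j$, indexed by $\mathbb Z_k$, such that

$$\alpha_{x_j}\le\beta_i\iff j\in\{i,i+1\}.$$

Otherwise, take a minimal pairwise intersecting family with empty intersection. It has at least three members, and for each member some name lies in all the others but not in that one. Three such members and names give the same pattern with $k=3$.

The pattern forces the $\alpha_{x_j}$ to be pairwise incomparable, and likewise the $\beta_i$. It also excludes $\beta_i\le\alpha_{x_j}$, which would put $\beta_i$ below both $\beta_{j-1}$ and $\beta_j$. So these actions form a crown. ∎

**Theorem 6.2 (Separation).** Let $\Gamma_n$ assign the type $?\mathsf{end}.\mathsf{end}$ to the names $x_1,\dots,x_n$.

1. Every partial order on the $n$ inputs is the causal order of a process in $\mathcal K$ with context $\Gamma_n$.
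2. For $n\ge6$, there is no map $f$ from the processes of $\mathcal K$ with context $\Gamma_n$ to those of $\mathcal L$ with context $\Gamma_n$ such that $P\approx P'\iff f(P)\approx f(P')$.

*Proof.* (1) Number the inputs along a linear extension of the given order $\prec$. Take

$$(\nu s_{ij}r_{ij})_{i\prec j}\ \prod_j\ r_{i_1j}.\cdots.r_{i_kj}.\,x_j.\prod_{h\succ j}\overline{s_{jh}},$$

where $i_1<\dots<i_k$ are the elements below $j$. The configurations of this process are the down-sets of $\prec$.

Give both prefixes on the channel $s_{ij}r_{ij}$ obligation and capability $i$. Give the input on $x_j$ obligation $j$ and capability $0$. Both conditions on levels in §2.2 then hold.

(2) No fusion is possible at $\Gamma_n$. By Proposition 4.1 and Theorem 6.1, the $\approx$-classes of $\mathcal L$ at $\Gamma_n$ correspond to crown-free orders on $n$ points. By (1), $\mathcal K$ has a distinct class for every order. For $n\ge6$ some order contains a crown, so $f$ would inject a finite set into a smaller one. ∎

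Part (2) does not assume that $f(P)\approx P$. For $\approx$, it answers the full abstraction question of [DP22] negatively, for the translations given there and for every other type-preserving translation.

### 6.2 Unification

**Corollary 6.1 (Two Sessions).** Suppose that $\Gamma$ has at most two names, and that all values exchanged in its types have type $\mathsf{end}$. Then every $\Gamma\vdash P$ with progress is equivalent to a process in $\mathcal L$. With three names this fails, even in $\mathcal K$.

*Proof.* Every $P/X$ has at most two free names, so (A2) holds. Condition (A3) is vacuous. For three names, take $R_3$. ∎

The corollary places no restriction on the internal topology of $P$, or on its internal use of delegation.

More processes become expressible if observers are restricted. A test is *logical* if it is a parallel composition of processes in $\mathcal L$, each containing at most one of the names $x'$. Composing a logical test with $Q\in\mathcal L$ gives a process in $\mathcal L$. By (A1), the test therefore always has an outcome on $Q$.

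**Theorem 6.3 (Logical Observers).** The following are equivalent.

1. For every $\Gamma\vdash P$ with progress, some $Q\in\mathcal L$ has the same outcomes as $P$ in all logical tests.
2. $\Gamma$ has no fork.

*Proof.* (2)⇒(1). Define $\mathsf S(X)=\mathbf 0$ if $\mathrm{fn}(X)$ is empty. Otherwise choose a name enabled at $X$.

- If its action is a fusion $\varphi=x\frown y$, let $\mathsf S(X)=[x\leftrightarrow y]\mid\mathsf S(X+\varphi)$.
- Otherwise $\mathsf S(X)$ offers the enabled actions $\gamma$ at that name and continues as $\mathsf S(X+\gamma)$.

Since there is no fork, every output has a terminated child. Hence $Q=\mathsf S(\emptyset)$ is in $\mathcal L$. By Lemma 3.2(2) and (5), every trace of $Q$ is a trace of $P$. Each logical test has an outcome on $Q$, and by Proposition 2.1(1) it has the same outcome on $P$.

(1)⇒(2). Suppose there is a fork. Choose a path of actions that leads from a name of $\Gamma$, through its descendants, to a name $y$ whose type is that fork.

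Let $P$ follow this path and output on $y$. It then acts first on $y^1$ and next on $y^0$. All remaining sessions and branches are completed by characteristic processes. This process has no restrictions, so it has progress.

Let the test follow the dual path, taking $\omega$ along. After the fork, it acts first on the co-name of $y^0$, next on that of $y^1$, and only then selects $\mathsf{ok}$. It also selects $\mathsf{ok}$ in branches off the path, and runs the remaining sessions in separate characteristic processes.

This test is logical, so its outcome is $\mathsf{ok}$ on every $Q\in\mathcal L$. On $P$ it deadlocks and has no outcome. ∎

### 6.3 Deciding Expressibility

**Theorem 6.4 (Complexity).** Given $\Gamma\vdash P$, deciding whether $P$ is equivalent to a process in $\mathcal L$ is coNP-complete. It remains so for processes with progress and without delegation.

The proof is in Appendix A.2.

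## 7 Discussion

**Free outputs.** In [DP22], the symbol $\mathcal L$ also denotes the smaller class of processes that have a linear logic typing and are written with free outputs only. Our negative results apply to that class a fortiori.

The positive result applies to it when $P$ is written with free outputs and all values exchanged in the types of $\Gamma$ have type $\mathsf{end}$. In that case $P$ has no fusions. The bound outputs left in $\langle\!\langle P\rangle\!\rangle$ either send a terminated name or belong to an unreachable characteristic process. Each can be replaced by a cut and a free output.

**Scope.** As in [DP22], processes are finite and communication is synchronous. We do not treat replication or recursion. The equivalence $\approx$ does not detect a deadlocked component that has no free names, so a closed program should be observed through a result channel.

Theorem 4.1 decides expressibility for each individual process. For the coarser equivalence given by logical tests, Theorem 6.3 decides it only for all processes of a context together.

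The translation enumerates configurations and is not of polynomial size. We do not know whether this can be avoided.

## 8 Related Work

The closest work is [DP22], from which we take the two classes, the encoding of free output, and characteristic processes. Jaramillo and Pérez [JP25] relate the classes induced by hypersequent classical processes [KMP19] and by Padovani's priorities [P14]. Dardha and Gay [DG18] enlarge the logic so that it types cyclic networks. Acclavio, Manara and Montesi [AMM25] characterize the deadlock freedom of finite race-free processes by derivability in a different, non-commutative logic. To our knowledge, no earlier work characterizes the processes that are bisimilar to a process in $\mathcal L$.

Atkey [A17] defines an observational equivalence using linear logic contexts, and Jaramillo, Frumin and Pérez [JFP24] use it for full abstraction results between classical and intuitionistic processes. Our logical tests follow the same idea. They are weaker than arbitrary tests, as $R_3$ and Theorem 6.3 show.

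The material of §3 adapts standard notions: configurations and primes from event structures [W87], and sequentiality indices from concrete domains [KP93]. Castellan and Yoshida [CY19] connect session processes with event structures in a more general setting.

Families with a host tree are known as hypertrees, or arboreal hypergraphs, which suggested our terminology. Crowns are also the obstruction to dismantling a finite lattice [KR74]. The constructions of Lehel [L85] and of Bedford and Cooke [BC02] are sequences of trees over a fixed set. In §5 the trees are instead chosen locally and concurrently, in the presence of branching and new channels.

A loosely related problem is the distribution of trace languages over tree-like architectures [HLP24]. There the architecture is part of the input, whereas here its existence is the question.

## 9 Concluding Remarks

For finite processes, linear logic expresses exactly the arboreal behaviors. A cycle in a network can be removed unless it shows up in one of two observable ways: as a family of dependencies with no host forest, or as a connection between the two sessions left by an output. The first obstruction already occurs in $\mathcal K$ with three sessions and no delegation. When a process has progress and neither obstruction occurs, delegation suffices to rebuild it as a forest with the same behavior.

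## A Omitted Proofs

### A.1 Proof of Proposition 2.1

(1) We prove the claim for all contexts $C=(\nu\tilde u\tilde v)([\cdot]\theta\mid R)$, where $\theta$ is an injective renaming and $\omega$ is the only free name of $C[Q]$. We use induction on the number of prefixes and forwarders in $C[Q]$. By Lemma 2.1 we may take $P$ and $Q$ in normal form.

If a thread of $C[Q]$ is ready to select on $\omega$, it belongs to $R$ or to $Q$. In either case $C[P]$ has the same action.

Otherwise $C[Q]$ reduces. The reduction consumes at most two threads of $Q$, and these are ready in $Q$. Let $X$ be the set of their corresponding actions. Each of these actions is also enabled in $P$. Hence

$$C[Q]\to^+C'[Q/X]\qquad\text{and}\qquad C[P]\to^+C'[P/X]$$

for the same context $C'$. For a fusion, move the forwarder from the hole into $R$ before reducing it. Trace inclusion passes to $Q/X$ and $P/X$, so the induction hypothesis applies.

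(2) One direction follows from (1). For the other, suppose $P\not\approx Q$. There is a common trace, with configuration $X$, after which different actions are enabled. Fusions neither enable nor disable other actions, so we may assume that this trace contains none.

The test first performs the complementary prefixes in sequence. There are then two cases.

- Some prefix action is enabled in only one of $P/X$ and $Q/X$. The test performs the complementary prefix and then selects $\mathsf{ok}$.
- Otherwise some fusion $x\frown y$ is enabled in, say, $P/X$ only. Then $Q/X$ has no prefix action at $x$ or $y$. The test splits into two threads with complementary prefixes at $x'$ and $y'$, one of which then selects $\mathsf{ok}$. These threads synchronize through the forwarder of $P/X$, but are stuck with $Q/X$.

In both cases, unused names go to characteristic processes guarded by these last prefixes, and unintended branches select $\mathsf{ko}$. Exactly one of $P$ and $Q$ gives the outcome $\mathsf{ok}$. ∎

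### A.2 Proof of Theorem 6.4

*Membership.* Runs have at most linear length. By Lemma 3.2(1) and (2), we can check greedily whether a set of actions is a configuration. A configuration $Y$ is prime with top $\alpha$ exactly when no set $Y\setminus\{\beta\}$, for $\beta\in Y\setminus\{\alpha\}$, is a configuration. Both checks take polynomial time.

A failure of arboreality is witnessed by a configuration $X$ and at most $|\mathrm{fn}(X)|$ primes of $P/X$.

- For (A1), no prime is needed.
- For (A3), take a shortest chain.
- For (A2), use Fact 6.1. In a chordless cycle, consecutive members meet in distinct names. In a pairwise intersecting family with empty intersection, it suffices to keep, for each name, one member that omits it.

*Hardness.* Let $\phi$ be a Boolean formula in which the variables $v_1,\dots,v_n$ all occur. Give each $v_i$ a free name of type $\&\{\mathsf{tt}:\mathsf{end},\mathsf{ff}:\mathsf{end}\}$.

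Implement a circuit for $\phi$, of fan-in at most two, with one thread for each variable and each gate. Each thread branches on all its inputs and then selects its value, in parallel, on its outgoing internal channels. A final thread branches on the result. It continues as $R_3$ on $\mathsf{tt}$, and as $x_0.x_0\mid x_1.x_1\mid x_2.x_2$ on $\mathsf{ff}$. This process has polynomial size, has progress, and uses no delegation.

If $\phi$ is satisfiable, the process can reach $R_3$, so it is not arboreal.

Suppose $\phi$ is unsatisfiable, and let $W$ be the set of variables not yet supplied. Every dependency is a singleton or a set $W\cup\{x_j\}$. If $W$ is empty, the edgeless forest is a host. Otherwise a host is given by a path through $W$ with each $x_j$ attached as a leaf. Condition (A3) is vacuous, so the process is arboreal. ∎

## References

- **[A17]** R. Atkey. Observed communication semantics for classical processes. ESOP 2017.
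- **[AMM25]** M. Acclavio, G. Manara, F. Montesi. Formulas as processes, deadlock-freedom as choreographies. ESOP 2025; arXiv:2501.08928.
- **[BC02]** T. Bedford, R. M. Cooke. Vines: a new graphical model for dependent random variables. *Ann. Statist.* 30, 2002.
- **[CDM14]** M. Carbone, O. Dardha, F. Montesi. Progress as compositional lock-freedom. COORDINATION 2014.
- **[CNSS25]** M. Chudnovsky, T. Nguyen, A. Scott, P. Seymour. The vertex sets of subtrees of a tree. Preprint, 2025.
- **[CP10]** L. Caires, F. Pfenning. Session types as intuitionistic linear propositions. CONCUR 2010.
- **[CY19]** S. Castellan, N. Yoshida. Two sides of the same coin: session types and game semantics. POPL 2019.
- **[D78]** P. Duchet. Propriété de Helly et problèmes de représentation. *Colloq. Internat. CNRS* 260, 1978.
- **[DG18]** O. Dardha, S. J. Gay. A new linear logic for deadlock-free session-typed processes. FoSSaCS 2018.
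- **[DGS12]** O. Dardha, E. Giachino, D. Sangiorgi. Session types revisited. PPDP 2012.
- **[DP22]** O. Dardha, J. A. Pérez. Comparing type systems for deadlock freedom. *J. Log. Algebr. Methods Program.* 124:100717, 2022; arXiv:1810.00635.
- **[F78]** C. Flament. Hypergraphes arborés. *Discrete Math.* 21, 1978.
- **[HLP24]** D. Hausmann, M. Lehaut, N. Piterman. Distribution of reconfiguration languages maintaining tree-like communication topology. arXiv:2408.10708, 2024.
- **[JFP24]** J. C. Jaramillo, D. Frumin, J. A. Pérez. Around classical and intuitionistic linear processes. CONCUR 2024.
- **[JP25]** J. C. Jaramillo, J. A. Pérez. Contrasting deadlock-free session processes. ECOOP 2025.
- **[K06]** N. Kobayashi. A new type system for deadlock-free processes. CONCUR 2006.
- **[KMP19]** W. Kokke, F. Montesi, M. Peressotti. Better late than never: a fully-abstract semantics for classical processes. POPL 2019.
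- **[KP93]** G. Kahn, G. D. Plotkin. Concrete domains. *Theoret. Comput. Sci.* 121, 1993.
- **[KR74]** D. Kelly, I. Rival. Crowns, fences, and dismantlable lattices. *Canad. J. Math.* 26, 1974.
- **[L85]** J. Lehel. A characterization of totally balanced hypergraphs. *Discrete Math.* 57, 1985.
- **[P14]** L. Padovani. Deadlock and lock freedom in the linear π-calculus. CSL-LICS 2014.
- **[S78]** P. J. Slater. A characterization of SOFT hypergraphs. *Canad. Math. Bull.* 21, 1978.
- **[V12]** V. T. Vasconcelos. Fundamentals of session types. *Inform. and Comput.* 217, 2012.
- **[W12]** P. Wadler. Propositions as sessions. ICFP 2012.
- **[W87]** G. Winskel. Event structures. LNCS 255, 1987.
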